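\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[textwidth=15.5cm, textheight=20.5cm, hmarginratio=1:1, vmarginratio=1:1]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\title[Short proofs for edge-colorings of odd-fold covers]{Short proofs of Wang's theorems on edge-colorings of odd-fold graph covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell\ge3$ be odd, and let $s_\ell(G)$ be the least chromatic index among the cyclic $\ell$-fold covers of a loopless multigraph $G$. Wang recently proved that $s_\ell(G)\le\max\{\Delta(G)+1,L_\ell(G)\}$, where $L_\ell(G)$ is the lower bound coming from degrees and odd vertex sets. From each bridgeless cubic graph $H$, Wang also built a multigraph and a simple graph whose best $\ell$-fold covers have the chromatic index of $\ell H$, and so refuted a conjecture of Chen, van der Holst, Luo, and Ma. We give simpler proofs of both theorems. For the bound, we spread the voltages evenly over parallel edges and compare two vertices of one fiber. For the construction, we assemble the graph from $\ell$-regular pieces, one for each edge of $H$. A single formula then gives the optimal cover and its coloring, for the multigraph and the simple graph at once.
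\end{abstract}

\maketitle

\section{Introduction}

Graphs in this note are finite and may have parallel edges but no loops. We write $\Delta(G)$ for the maximum degree and $\chi'(G)$ for the chromatic index of $G$. For $S\subseteq V(G)$, we write $G[S]$ for the induced subgraph and $\partial_G(S)$ for the set of edges leaving $S$. A set is \emph{odd} if its size is odd. For a positive integer $m$, let $mG$ be $G$ with every edge repeated $m$ times, and put
\begin{align*}
L_m(G):=\max\left(\{\Delta(G)\}\cup
\left\{\left\lceil\frac{2m|E(G[S])|}{m|S|-1}\right\rceil:
S\subseteq V(G)\text{ odd},\ |S|\ge3\right\}\right).
\end{align*}
In this notation the Goldberg-Seymour Theorem, due to Chen, Jing, and Zang~\cite{CJZ}, says that every graph $G$ satisfies
\begin{align}\label{eq:GS}
\chi'(G)\le\max\{\Delta(G)+1,L_1(G)\}.
\end{align}

An \emph{$\ell$-fold cover} of $G$ arises by replacing each vertex with a \emph{fiber} of $\ell$ vertices, and each edge with a perfect matching between the fibers of its ends. The edges of this matching are the \emph{lifts} of the edge. The cover is \emph{cyclic} if its vertex set can be written as $V(G)\times\Z_\ell$ so that each edge $g$, directed from $u$ to $v$, has lifts $(u,i)(v,i+\alpha(g))$, $i\in\Z_\ell$. The element $\alpha(g)\in\Z_\ell$ is the \emph{voltage} of $g$, and any choice of directions and voltages defines a cyclic cover~\cite{Gross}.

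Write $a_\ell(G)$ for the least chromatic index of an $\ell$-fold cover of $G$, and $s_\ell(G)$ for the least chromatic index of a cyclic one. Covers preserve degrees. If $\ell$ and $S\subseteq V(G)$ are odd, then the fibers over $S$ span $\ell|E(G[S])|$ edges, of which a matching contains at most $(\ell|S|-1)/2$. Hence, for odd $\ell$,
\begin{align}\label{eq:easy}
L_\ell(G)\le a_\ell(G)\le s_\ell(G).
\end{align}

Chen, van der Holst, Luo, and Ma~\cite{CHLM} found $s_\ell(G)$ for all graphs when $\ell$ is even, and for edge-critical graphs when $\ell$ is odd. Luo, Ma, Stephens, and Ye~\cite{LMSY} showed that $s_\ell(G)=3$ when $G$ is bridgeless and cubic and $\ell\ge3$ is odd. The following was conjectured in~\cite{CHLM}.

\begin{conjecture}\label{conj}
Equality holds throughout \eqref{eq:easy} for all graphs $G$ and all odd $\ell\ge3$.
\end{conjecture}

Wang~\cite{Wang} showed that the conjecture is off by at most one, and that it is false. The next three statements are Theorem~1.2, Theorem~1.3, and Corollary~1.4 of~\cite{Wang}.

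\begin{theorem}\label{thm:bound}
If $\ell\ge3$ is odd, then every graph $G$ satisfies
\begin{align*}
L_\ell(G)\le a_\ell(G)\le s_\ell(G)\le\max\{\Delta(G)+1,L_\ell(G)\}.
\end{align*}
\end{theorem}

\begin{theorem}\label{thm:main}
Fix an odd integer $\ell\ge3$ and put $q=3\ell$. To every nonempty bridgeless cubic graph $H$ one can associate two $q$-regular graphs, a multigraph $F_\ell(H)$ with $3|V(H)|$ vertices and a simple graph $G_\ell(H)$ with $(q+2)|V(H)|$ vertices, so that either graph $X$ satisfies
\begin{align*}
L_\ell(X)=q\quad\text{and}\quad a_\ell(X)=s_\ell(X)=\chi'(\ell H)\in\{q,q+1\}.
\end{align*}
Both graphs inherit connectedness and $3$-edge-connectedness from $H$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\ell\ge3$ be odd and let $P$ be the Petersen graph. The multigraph $F_\ell(P)$, of order $30$, and the simple graph $G_\ell(P)$, of order $10(3\ell+2)$, are $3$-edge-connected and $3\ell$-regular, and both have $L_\ell=3\ell$ and $a_\ell=s_\ell=3\ell+1$. Moreover, all $\ell$-fold covers of $G_\ell(P)$ have chromatic index $3\ell+1$.
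\end{corollary}

We reprove these statements in full. The results of~\cite{Wang} on spectra of connected covers and on algorithms are not considered here. The only outside result used for the two theorems is \eqref{eq:GS}, applied at the same two points as in~\cite{Wang}.

The main simplification is in Theorem~\ref{thm:main}. Wang replaces each vertex of $H$ with a gadget of odd order, and designs a cover and a coloring separately for each of two gadgets, using K\H{o}nig's theorem and a $1$-factorization for the simple one. The colors missing at the lifted vertices are then tracked and matched up, with one argument for $q$ colors and another for $q+1$. We instead cut $X$ into $\ell$-regular pieces indexed by the \emph{edges} of $H$. Every graph of maximum degree at most $\ell$ has an $\ell$-edge-colorable cyclic $\ell$-fold cover, given by a formula. Each piece can therefore use the $\ell$ colors of its own edge in $\ell H$, and nothing has to be matched up. For Theorem~\ref{thm:bound}, Wang bounds a cut by treating paired and unpaired parallel edges separately and following the cycles to which the pairs lift. We replace this with one inequality between two vertices of a fiber.

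Several ideas are borrowed. The statement of Lemma~\ref{lem:even} and its use, the plan of replacing vertices with odd gadgets, and the cut and parity arguments of Subsections~\ref{sub:base} and~\ref{sub:lower} and Section~\ref{sec:petersen} come from~\cite{Wang}, and we only shorten them. Sharing parallel edges evenly among the copies of a vertex is familiar from the theory of detachments; see~\cite{BR}. The labeling in Lemma~\ref{lem:label} is a special case of the device in Leighton's proof of the common covering theorem~\cite{Leighton,Neumann}. Indexing the edges of one graph by the edges of a cubic graph is in the spirit of Jaeger's Petersen colorings~\cite{Jaeger}.

Sections~\ref{sec:bound} and~\ref{sec:main} prove the two theorems, and Section~\ref{sec:petersen} derives the corollary. Our multigraph is the one in~\cite{Wang}, but our simple graph uses a different gadget. Section~\ref{sec:remark} shows that the proof applies to the original gadget as well.

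\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

\begin{lemma}\label{lem:even}
Every graph $G$ has a cyclic $\ell$-fold cover $J$ in which each vertex set $W$ that is not a union of fibers satisfies $2|E(J[W])|\le(\Delta(G)+1)(|W|-1)$.
\end{lemma}

\begin{proof}
Whenever two vertices of $G$ are joined by $m$ edges, direct these edges the same way and give them the voltages $1,2,\dots,m$ modulo $\ell$. Each residue is used $\lfloor m/\ell\rfloor$ or $\lceil m/\ell\rceil$ times. So if $\mu(w,x)$ denotes the number of edges of $J$ between $w$ and $x$, then $\mu(w,x)\le\mu(w,x')+1$ whenever $x$ and $x'$ lie in one fiber.

Choose such a pair with $x\in W$ and $x'\notin W$. For every $w\in W\setminus\{x\}$,
\begin{align*}
\deg_{J[W]}(w)+\mu(w,x)\le\deg_{J[W]}(w)+\mu(w,x')+1\le\Delta(G)+1.
\end{align*}
Sum over these $w$. The terms $\mu(w,x)$ add up to $\deg_{J[W]}(x)$, so the left side adds up to $2|E(J[W])|$.
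\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By \eqref{eq:easy}, only the last inequality needs proof. Take $J$ from Lemma~\ref{lem:even} and an odd set $W\subseteq V(J)$ with $|W|\ge3$. If $W$ is not a union of fibers, then $2|E(J[W])|/(|W|-1)\le\Delta(G)+1$. If $W=S\times\Z_\ell$, then $S$ is odd and this ratio equals $2\ell|E(G[S])|/(\ell|S|-1)$, which is at most $L_\ell(G)$ (it is $0$ when $|S|=1$). Now apply \eqref{eq:GS} to $J$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The base graphs}\label{sub:base}

By a \emph{block} we mean a $3$-edge-connected graph $Q$ of odd order, together with distinct vertices $x_1,x_2,x_3$ and a decomposition into edge-disjoint spanning subgraphs $Q_1,Q_2,Q_3$, such that in $Q_j$ the vertex $x_j$ has degree $\ell-1$ and all other vertices have degree $\ell$.

\begin{lemma}\label{lem:block}
There is a block of order $3$ and a simple block of order $q+2$.
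\end{lemma}

\begin{proof}
Let $r=(q+1)/2\ge5$. We start from $r$ edge-disjoint $2$-regular graphs $C_1,\dots,C_r$ on a common vertex set. For order $3$, take $r$ copies of a triangle. For order $q+2$, let $C_d$ join $i$ to $i+d$ for all $i\in\Z_{q+2}$; the union of these graphs is the simple graph $K_{q+2}$. In both cases $C_1$, $C_2$, and $C_4$ are Hamilton cycles, because the order is odd.

Pick an edge $x_1x_2$ of $C_1$ and a third vertex $x_3$. The alternate edges of the path $C_1-x_1x_2$ form two matchings $M_1,M_2$, and the odd cycle $C_2$ contains a matching $M_3$, such that $M_j$ covers every vertex except $x_j$. Divide the $3(\ell-1)/2$ graphs $C_3,\dots,C_r$ into three equal groups, and let $Q_j$ consist of $M_j$ and the $j$th group. The degrees are as required. Every cut of $Q=Q_1\cup Q_2\cup Q_3$ contains an edge of the spanning path $M_1\cup M_2$ and two edges of $C_4$, so $Q$ is $3$-edge-connected.
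\end{proof}

Let $Q$ be any block. For each $v\in V(H)$ take a copy $Q_v$ of $Q$, and index its three subgraphs and their special vertices by the three edges $e$ at $v$, as $Q_{v,e}$ and $x_{v,e}$. For each edge $e=uv$ of $H$, add a new edge $x_{u,e}x_{v,e}$ and define
\begin{align*}
X_e:=(Q_{u,e}\cup Q_{v,e})+x_{u,e}x_{v,e}.
\end{align*}
This is an $\ell$-regular graph on $V(Q_u)\cup V(Q_v)$. Let $X$ be the union of the edge-disjoint graphs $X_e$. Each vertex lies in three of them, so $X$ is $q$-regular. The new edges form a matching and join distinct blocks, so $X$ is simple if $Q$ is. The two blocks of Lemma~\ref{lem:block} give $F_\ell(H)$ and $G_\ell(H)$, with the stated orders. We prove the remaining assertions for an arbitrary block $Q$.

A set $S\subseteq V(X)$ that splits a block has $|\partial_X(S)|\ge3$. Any other $S$ is the union of the blocks over some $U\subseteq V(H)$, and then $|\partial_X(S)|=|\partial_H(U)|$ and $|S|\equiv|U|\pmod2$. Thus $X$ is connected, or $3$-edge-connected, whenever $H$ is. If $U$ is odd, then $|\partial_H(U)|=3|U|-2|E(H[U])|$ is odd, and it is not $1$ because $H$ has no bridge. So in both $H$ and $X$, at least three edges leave every odd set.

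In a $q$-regular graph $Y$ we have $2m|E(Y[S])|=qm|S|-m|\partial_Y(S)|$. Hence $L_m(Y)=q$ provided that $m|\partial_Y(S)|\ge q$ for all odd $S$. This applies to $(Y,m)=(X,\ell)$ and to $(Y,m)=(\ell H,1)$. Together with \eqref{eq:GS}, it gives
\begin{align}\label{eq:L}
L_\ell(X)=q\quad\text{and}\quad\chi'(\ell H)\in\{q,q+1\}.
\end{align}

\subsection{The lower bound for arbitrary covers}\label{sub:lower}

\begin{lemma}\label{lem:lower}
If $J$ is an $\ell$-fold cover of $X$, then $\chi'(J)\ge\chi'(\ell H)$.
\end{lemma}

\begin{proof}
Since $J$ is $q$-regular, by \eqref{eq:L} we may assume that $\chi'(J)=q$. Color $J$ with $q$ perfect matchings. The union $D_v$ of the fibers over $Q_v$ is an odd set, so each color appears on an edge leaving it. Exactly $q$ edges leave $D_v$, so their colors are distinct. Shrinking every $D_v$ to a vertex turns $J$ into $\ell H$, properly colored with $q$ colors.
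\end{proof}

\subsection{A cyclic cover that meets the bound}

\begin{lemma}\label{lem:label}
Every graph $Y$ with $\Delta(Y)\le\ell$ has an $\ell$-edge-colorable cyclic $\ell$-fold cover.
\end{lemma}

\begin{proof}
At each vertex $x$, give the incident edges $g$ distinct labels $\lambda(x,g)\in\Z_\ell$. For each edge $g=xy$ and each $c\in\Z_\ell$, join
\begin{align*}
\bigl(x,\,c+\lambda(x,g)\bigr)\quad\text{to}\quad\bigl(y,\,c+\lambda(y,g)\bigr)
\end{align*}
by an edge of color $c$. These are the lifts of $g$ for the voltage $\lambda(y,g)-\lambda(x,g)$. The edges at $(x,i)$ have the colors $i-\lambda(x,g)$, which are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:easy}, \eqref{eq:L}, and Lemma~\ref{lem:lower}, it remains to show that $s_\ell(X)\le\chi'(\ell H)$. Let $J_e$ be the cover of $X_e$ given by Lemma~\ref{lem:label}. Every edge of $X$ lies in exactly one $X_e$ and so receives one voltage. The union of the graphs $J_e$ is therefore a cyclic $\ell$-fold cover of $X$.

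Take an optimal edge-coloring of $\ell H$, and color $J_e$ properly with the $\ell$ colors that appear on the copies of $e$. If $e\ne e'$ and the graphs $J_e$ and $J_{e'}$ share a vertex, then $e$ and $e'$ share an end, so the two graphs have no color in common. Thus the whole cover is properly colored with $\chi'(\ell H)$ colors.
\end{proof}

\section{The Petersen graph}\label{sec:petersen}

The parity obstruction below is classical; see Seymour~\cite{Seymour} for multicolorings of cubic graphs. Present $P$ by its outer edges $u_iu_{i+1}$, inner edges $v_iv_{i+2}$, and spokes $u_iv_i$, where $i\in\Z_5$. It is well known to be $3$-edge-connected.

\begin{proof}[Proof of Corollary~\ref{cor}]
If $u_iu_{i+1}$ were the only outer edge in a perfect matching of $P$, then the other three outer vertices would be matched by spokes, leaving the nonadjacent pair $v_i,v_{i+1}$. So every perfect matching has zero or two outer edges. The number of outer edges in $\ell P$ is $5\ell$, which is odd. Hence $\ell P$ does not decompose into perfect matchings, and $\chi'(\ell P)\ne3\ell$. Theorem~\ref{thm:main} now gives everything except the upper bound in the last sentence. That bound is Vizing's theorem~\cite{Vizing}, namely $\chi'\le\Delta+1$ for simple graphs, since covers of $G_\ell(P)$ are simple.
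\end{proof}

\section{A concluding remark}\label{sec:remark}

Section~\ref{sec:main} works for every block, and both gadgets of~\cite{Wang} are blocks. This is not needed for the results above, but it shows that the proof covers exactly the graphs constructed there.

On three vertices the degrees force $(q-1)/2$ edges between each pair, which is Wang's multigraph gadget. Wang's simple gadget joins three independent vertices $x_1,x_2,x_3$ to all vertices of a graph $B$, where $B$ is $K_{q-1}$ minus a perfect matching. It has the spanning subgraph $K_{3,q-1}$, so it is $3$-edge-connected. Take nonadjacent $b,b'\in V(B)$. Then $B-b-b'$ is $K_{q-3}$ minus a perfect matching. Complete graphs of even order are $1$-factorable and $q-3\ge6$, so $B-b-b'$ has disjoint perfect matchings $N_1,N_2,N_3$. With indices modulo $3$, the disjoint matchings
\begin{align*}
M_j=N_j\cup\{bx_{j+1},\,b'x_{j+2}\}
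\end{align*}
cover every vertex except $x_j$. The rest of the gadget is $3(\ell-1)$-regular. By Petersen's theorem that regular graphs of even degree decompose into $2$-factors~\cite{Petersen}, it splits into three $(\ell-1)$-regular spanning subgraphs. Adding one to each $M_j$ gives $Q_1,Q_2,Q_3$.

\end{document}
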